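\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=cyan,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\d}{{\rm d}}
\newcommand{\ms}{\mathsf}
\newcommand{\mk}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\En}{\operatorname{Energy}}
\newcommand{\zb}{{\bar z}}
\newcommand{\defeq}{\mathrel{\mathop:}=}

\title{Second variation and Hitchin components in rank 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

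\begin{abstract}
We give a short proof of Labourie's theorem that a Hitchin representation in a split real simple group of rank 2 has a unique equivariant minimal surface, and of the resulting analytic parametrisation of the Hitchin component by a vector bundle over Teichm\"uller space. By completing a square in the second variation formula, we show that a cyclic Higgs bundle gives a nondegenerate local minimum of the energy on Teichm\"uller space. This step holds in every rank.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article gives a new proof of the main theorem of \cite{Lab17}. Throughout, $\Sigma$ is a closed connected oriented surface of genus at least 2, and $\mc T$ is its Teichm\"uller space. We write $\ms G_0$ for a connected split real simple Lie group with trivial centre, and $\ms S(\ms G_0)$ for its symmetric space. In rank 2, the group $\ms G_0$ is $\ms{SL}(3,\mathbb R)$, $\ms{PSp}(4,\mathbb R)$ or the split form of $\ms G_2$.

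A representation of $\pi_1(\Sigma)$ in $\ms G_0$ is {\em Hitchin} if it can be deformed to a discrete faithful representation in a principal $\ms{PSL}(2,\mathbb R)$. The conjugacy classes of these representations fill up connected components of the character variety, which are permuted transitively by the automorphisms of $\ms G_0$. We fix one of them, the {\em Hitchin component} $\mc H$.

\subsection{Minimal surfaces}
An equivariant map from the universal cover $\widetilde\Sigma$ to $\ms S(\ms G_0)$ is a {\em minimal mapping} if it is harmonic and weakly conformal for some complex structure on $\Sigma$. This includes all minimal immersions, branched or not.

\begin{theorem}{\sc[Labourie]}\label{MainA}
Let $\ms G_0$ have rank 2 and let $\delta$ be a Hitchin representation. Then there is a $\delta$-equivariant minimal mapping from $\widetilde\Sigma$ to $\ms S(\ms G_0)$. It is an immersion, and it is unique up to reparametrisation by diffeomorphisms of $\Sigma$ isotopic to the identity.
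\end{theorem}

Existence goes back to \cite{Lab08} and is not special to rank 2. Uniqueness is: Sagman and Smillie \cite{SS} found counterexamples in every rank at least 3.

For $\ms{SL}(3,\mathbb R)$, Loftin \cite{Lof} and Labourie \cite{Lab07} obtained the result using affine spheres. The general case was proved in \cite{Lab17}. Collier, Tholozan and Toulisse \cite{CTT} later gave another proof for $\ms{PSp}(4,\mathbb R)$, using maximal surfaces in pseudo-hyperbolic space.

\subsection{The parametrisation}
We also prove the second form of the main theorem of \cite{Lab17}.

\begin{theorem}{\sc[Labourie]}\label{MainB}
Let $\ms G_0$ have rank 2 and set $d=\frac12(\dim\ms G_0-2)$. Consider the vector bundle over $\mc T$ whose fibre at $J$ is the space of holomorphic differentials of degree $d$ on $(\Sigma,J)$. Its total space is analytically diffeomorphic to $\mc H$, equivariantly for the mapping class group.
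\end{theorem}

\subsection{Cyclic Higgs bundles are local minima}
For $\delta$ in $\mc H$ and $J$ in $\mc T$, let $\ms E_\delta(J)$ be the energy of the $\delta$-equivariant harmonic map. Minimal mappings correspond to critical points of $\ms E_\delta$. In rank 2, the Higgs bundle at such a critical point is {\em cyclic} (Definition \ref{def:cyclic}): it is isomorphic to its multiple by a root of unity of order at least 3. Both theorems will follow from the next one.

\begin{theorem}\label{MainC}
Let $\ms G_0$ have any rank. If the Higgs bundle of $(J,\delta)\in\mc T\times\mc H$ is cyclic, then $J$ is a critical point of $\ms E_\delta$ at which the Hessian is positive definite.
\end{theorem}

As a corollary, the monodromy map is an immersion on the space of cyclic Higgs bundles (Corollary \ref{cor:immersion}). This infinitesimal rigidity is the hard part of \cite{Lab17}. There, minimal surfaces are lifted to {\em cyclic surfaces} in an auxiliary homogeneous space, and one studies the deformations of the Pfaffian system that these satisfy. A continuity argument over $\mc H$ then shows that all critical points are local minima.

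The closest later works also go through infinitesimal rigidity. Collier, Toulisse and Wentworth \cite[Theorems G and H]{CTW} obtain it, and with it a uniform proof of the rank 2 results, from the construction of a moduli space of Higgs bundles over $\mc T$ and the study of an indefinite Hermitian form on that space. Li and Zhang \cite{LZ} prove it for a general class of cyclic surfaces, possibly non compact. See also \cite{Nie,ES}. Theorem \ref{MainC} could be deduced from such results by continuity. Our contribution is a direct proof of it, which makes them unnecessary here.

\subsection{The idea of the proof}
Let $\Phi$ be the Higgs field. Deform $J$ by a Beltrami differential $\mu$, and let $\xi$ be the resulting variation of the harmonic map. The second variation of the energy has a single term of uncertain sign, which pairs $\overline\partial\xi$ with $\mu\Phi$. This term only sees the component $\eta$ of $\xi$ in the eigenbundle of the cyclic symmetry that contains $\Phi$. But $\xi$ is real, so it also has the conjugate component $\eta^*$, which lies in a different eigenbundle. By a Bochner formula, $\eta$ and $\eta^*$ contribute equally to the positive terms. This factor 2 is exactly what is needed to complete the square:
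\[
\operatorname{Hess}\ms E_\delta(\mu,\mu)\geq 8\,\Vert\overline\partial\eta-\mu\Phi\Vert^2+8\,\Vert[\Phi,\eta]\Vert^2 .
\]
The right hand side can only vanish when $\mu$ is trivial. To conclude, a proper positive function on a connected manifold, all of whose critical points are nondegenerate minima, has only one critical point.

The representation thus stays fixed during the proof of uniqueness. We use no cyclic surfaces, root systems or joint moduli space, and we treat the three groups at once. Besides classical facts, we quote three results: the existence and regularity of harmonic maps (Theorem \ref{th:harm}), Hitchin's parametrisation (Theorem \ref{th:Hitchin}), and the properness of the energy (Theorem \ref{th:proper}). All three hold for $\ms{PSL}(n,\mathbb R)$ for every $n$, so none of them contains the uniqueness statement.

Several ideas are borrowed. The reduction to cyclic Higgs bundles and the use of Morse theory for $\ms E_\delta$ come from \cite{Lab17}, where Bochner formulas also play a central part. The symmetry of the harmonic metric (Proposition \ref{pro:grading}) is due to Simpson \cite{Sim09} and Baraglia \cite{Bar}. Our Bochner formula is the usual K\"ahler identity for Higgs bundles \cite{Hit87,Sim92}. Writing a second variation as the square of a $\overline\partial$-operator is a classical device \cite{Simons,MM}. Finally, the computation is related to the plurisubharmonicity of the energy \cite{Tol,SlePSH,Tos}, as explained in Paragraph \ref{sec:remark}.

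\section{Harmonic mappings and Higgs bundles}

In this section we set up notation, state the standard results that we need, and describe the symmetry of cyclic Higgs bundles. The rank is arbitrary until Paragraph \ref{sec:final}.

\subsection{The symmetric space}
Let $\mk g$ be the complexified Lie algebra of $\ms G_0$, with Killing form $\kappa$ and adjoint group $\ms G$. The symmetric space $\ms S(\ms G)$ is the space of {\em Cartan involutions} of $\mk g$, that is, of conjugations $\rho$ with respect to compact real forms. It contains $\ms S(\ms G_0)$ as a totally geodesic submanifold, and we do all computations in $\ms S(\ms G)$.

Given $\rho$, we write
\[
u^*\defeq-\rho(u),\qquad \langle u,v\rangle\defeq\kappa(u,v^*).
\]
Then $\langle\cdot,\cdot\rangle$ is a Hermitian metric on $\mk g$, we have $[u,v]^*=-[u^*,v^*]$, and the adjoint of $\ad(u)$ is $\ad(u^*)$. The tangent space to $\ms S(\ms G)$ at $\rho$ is $\{u\mid u^*=u\}$, with metric $\kappa$, and its complexification is $\mk g$. The bracket is parallel for the Levi-Civita connection, whose curvature is
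\begin{equation}\label{eq:curv}
R(u,v)=-\ad[u,v].
\end{equation}

\subsection{Harmonic mappings}
Let $J$ be a complex structure on $\Sigma$, with canonical bundle $\mc K$ and local coordinate $z=x+iy$. The sign $\int$ will denote integration over $\Sigma$ against $\d x\,\d y$; all the densities that we integrate are independent of the coordinate. The energy of an equivariant map $f$ is
\[
\En(J,f)\defeq\frac12\int\left(|f_x|^2+|f_y|^2\right)=2\int|f_z|^2 .
\]
The following is due to Donaldson \cite{Don} and Corlette \cite{Cor} for existence and uniqueness, and to Eells--Lemaire \cite{EL} and Slegers \cite[Section 2]{SleAn} for regularity.

\begin{theorem}\label{th:harm}
For every Hitchin representation $\delta$ and every complex structure $J$, there is a unique $\delta$-equivariant harmonic map $f_{J,\delta}$ from $\widetilde\Sigma$ to $\ms S(\ms G_0)$. It varies smoothly when $J$ varies in a smooth family. Together, these maps form a real analytic function of $\delta$ and of a point in the universal cover of the Teichm\"uller curve.
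\end{theorem}

In particular $\ms E_\delta(J)\defeq\En(J,f_{J,\delta})$ is a smooth function on $\mc T\times\mc H$.

Let $f=f_{J,\delta}$. The pullback by $f$ of the complexified tangent bundle of $\ms S(\ms G)$ descends to a Lie algebra bundle $\mc G$ over $\Sigma$. It carries a connection $\nabla$ and a parallel field $\rho$ of Cartan involutions. We give $\mc G$ the holomorphic structure $\nabla^{0,1}$, so that $\nabla$ is the Chern connection of $\langle\cdot,\cdot\rangle$. Let
\[
\phi\defeq f_z,\qquad \Phi\defeq\phi\,\d z ,
\]
so that $\phi^*=f_\zb$. Harmonicity says that $\Phi$ is holomorphic, and $(\mc G,\Phi)$ is the {\em Higgs bundle of $(J,\delta)$}. Equation \eqref{eq:curv} pulls back to the {\em self duality equation}
\begin{equation}\label{eq:sd}
\nabla_z\nabla_\zb-\nabla_\zb\nabla_z=-\ad[\phi,\phi^*].
\end{equation}
For a given Higgs bundle, we regard \eqref{eq:sd} as an equation on $\rho$, with $\nabla$ the associated Chern connection. The map $f$ is weakly conformal exactly when its {\em Hopf differential} $\kappa(\Phi,\Phi)$ vanishes.

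\subsection{Hitchin's parametrisation}
Let $(a,X,Y)$ be a basis of a principal $\mk{sl}_2$ in $\mk g$, with $[a,X]=X$ and $[a,Y]=-Y$. For $m\in\mathbb Z$, let $\mk g_m$ be the $m$-eigenspace of $\ad(a)$. These eigenspaces form a grading of the Lie algebra $\mk g$.

Let $\ell$ be the rank. By Kostant \cite{Kos59,Kos63}, the centraliser of $X$ has a basis $e_1,\ldots,e_\ell$ with $e_i\in\mk g_{d_i-1}$, where
\[
2=d_1<d_2\leq\cdots\leq d_\ell,\qquad \dim\mk g=\sum_i(2d_i-1).
\]
Moreover, there are invariant homogeneous polynomials $p_i$ of degree $d_i$ such that $p_i(Y+\sum_jt_je_j)=t_i$. Since $\mk g$ is simple, $p_1$ is a nonzero multiple of the Killing form.

Given $J$ and differentials ${\rm q}=(q_1,\ldots,q_\ell)$ with $q_i\in H^0(\Sigma,\mc K^{d_i})$, define a Higgs bundle by
\begin{equation}\label{eq:section}
\mc G_J\defeq\bigoplus_m\mk g_m\otimes\mc K^m,\qquad \Phi_{\rm q}\defeq Y+\sum_ie_i\otimes q_i .
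\end{equation}
Here $Y$ is seen as a section of $(\mk g_{-1}\otimes\mc K^{-1})\otimes\mc K$. Note that $p_i(\Phi_{\rm q})=q_i$. The next theorem is proved in \cite{Hit92}, using \cite{Hit87,Sim88}.

\begin{theorem}{\sc[Hitchin]}\label{th:Hitchin}
Fix $J$. For each $\delta$ in $\mc H$, the Higgs bundle of $(J,\delta)$ is isomorphic, as a $\ms G$-Higgs bundle, to $(\mc G_J,\Phi_{\rm q})$ for a unique $\rm q$. The map $\delta\mapsto{\rm q}$ is a diffeomorphism from $\mc H$ to $\bigoplus_iH^0(\Sigma,\mc K^{d_i})$. For each $\rm q$, the self duality equation on $(\mc G_J,\Phi_{\rm q})$ has a unique solution $\rho$.
\end{theorem}

From now on we identify $(\mc G,\Phi)$ with $(\mc G_J,\Phi_{\rm q})$. The Hopf differential is then a nonzero multiple of $q_1$.

Choose a linear form on $\mk g_{-1}$ that takes the value 1 on $Y$. Composed with the projection on the summand $m=-1$ of \eqref{eq:section}, it gives a holomorphic bundle map
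\begin{equation}\label{eq:lambda}
\lambda:\mc G\to\mc K^{-1},\qquad\hbox{with}\quad\lambda(\phi)=\partial_z .
\end{equation}

\subsection{The cyclic symmetry}
\begin{definition}{\sc[Cyclic Higgs bundles]}\label{def:cyclic}
Let $k\geq3$. The Higgs bundle $(\mc G_J,\Phi_{\rm q})$ is {\em $k$-cyclic} if $q_i=0$ whenever $k$ does not divide $d_i$. It is {\em cyclic} if it is $k$-cyclic for some $k\geq3$.
\end{definition}

Since $d_1=2$, a cyclic Higgs bundle has vanishing Hopf differential. The cyclic Higgs bundles of \cite{Lab17} are those with $k=d_\ell$ and only $q_\ell$ nonzero.

\begin{proposition}{\sc[Grading]}\label{pro:grading}
A $k$-cyclic Higgs bundle has an orthogonal and $\nabla$-parallel splitting $\mc G=\bigoplus_{j\in\mathbb Z/k\mathbb Z}\mc G^j$ such that
\[
\phi\in\mc G^{-1},\qquad[\phi,\mc G^j]\subset\mc G^{j-1},\qquad(\mc G^j)^*=\mc G^{-j}.
\]
\end{proposition}

\begin{proof}
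Let $\zeta=e^{2\pi i/k}$, and let $\psi$ be the holomorphic automorphism of the Lie algebra bundle $\mc G$ that multiplies $\mk g_m\otimes\mc K^m$ by $\zeta^m$. The cyclic condition gives $\psi(\Phi)=\zeta^{-1}\Phi$. Hence $\psi\rho\psi^{-1}$ solves the self duality equation for $\zeta^{-1}\Phi$. Equation \eqref{eq:sd} is unchanged when $\phi$ is multiplied by a complex number of modulus 1. By uniqueness, $\psi\rho\psi^{-1}=\rho$.

Thus $\psi$ commutes with $u\mapsto u^*$ and is unitary. Being holomorphic and unitary, it is parallel for the Chern connection. The eigenbundles $\mc G^j\defeq\ker(\psi-\zeta^j)$ therefore have the stated properties.
\end{proof}

\section{The second variation}

This section proves Theorem \ref{MainC}. We fix $(J,\delta)$ and keep the notation above. For a section $u$ of $\mc G$, let
\[
\ms Q(u)\defeq\int\left(|\nabla_\zb u|^2+|[\phi,u]|^2\right).
\]

\subsection{Variation formulas}
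Let $\mu\,\d\zb\otimes\partial_z$ be a smooth Beltrami differential. For small real $t$, let $J_t$ be the complex structure for which $\d z+t\mu\,\d\zb$ has type $(1,0)$. Every tangent vector to $\mc T$ at $J$ is the velocity $[\mu]$ of such a curve, and $[\mu]=0$ if and only if $\mu=\overline\partial v$ for a smooth section $v$ of $\mc K^{-1}$. Let
\[
f_t\defeq f_{J_t,\delta},\qquad\xi\defeq\left.\frac{\d}{\d t}\right|_{t=0}f_t .
\]
Then $\xi$ is a section of $\mc G$ with $\xi^*=\xi$. The following formulas are classical; we include the computation because the constants matter.

\begin{proposition}\label{pro:variation}
At $t=0$, we have
\begin{align}
\frac{\d}{\d t}\ms E_\delta(J_t)&=-4\Re\int\mu\,\kappa(\phi,\phi),\label{eq:first}\\
\frac14\,\frac{\d^2}{\d t^2}\ms E_\delta(J_t)&=\ms Q(\xi)-4\Re\int\langle\mu\phi,\nabla_\zb\xi\rangle+2\int|\mu\phi|^2.\label{eq:second}
\end{align}
In particular, $J$ is a critical point of $\ms E_\delta$ if and only if $f_{J,\delta}$ is weakly conformal.
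\end{proposition}

\begin{proof}
Let $g$ be an equivariant map and $\theta=\d z+t\mu\,\d\zb$. Write $\d g=A\,\theta+A^*\,\overline\theta$. Then
\[
g_\zb-t\mu g_z=(1-t^2|\mu|^2)\,A^*,\qquad\tfrac i2\,\theta\wedge\overline\theta=(1-t^2|\mu|^2)\,\d x\,\d y .
\]
Therefore
\begin{align*}
\En(J_t,g)&=2\int\frac{|g_\zb-t\mu g_z|^2}{1-t^2|\mu|^2}\\
&=\En(J,g)-4t\Re\int\mu\,\kappa(g_z,g_z)+4t^2\int|\mu g_z|^2+O(t^3).
\end{align*}
We apply this to $g=f_t$. Since $f=f_0$ is harmonic for $J$, the usual second variation formula for harmonic maps and Equation \eqref{eq:curv} give
\begin{align*}
\left.\frac{\d^2}{\d t^2}\right|_{t=0}\En(J,f_t)&=\int\left(|\nabla_x\xi|^2+|\nabla_y\xi|^2+|[f_x,\xi]|^2+|[f_y,\xi]|^2\right)\\
&=4\,\ms Q(\xi).
\end{align*}
Thus $\En(J,f_t)=\ms E_\delta(J)+2t^2\,\ms Q(\xi)+O(t^3)$. Moreover
\[
\left.\frac{\d}{\d t}\right|_{t=0}\kappa\big((f_t)_z,(f_t)_z\big)=2\kappa(\phi,\nabla_z\xi)=2\langle\phi,\nabla_\zb\xi\rangle .
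\]
Collecting the terms in $t$ and $t^2$ gives \eqref{eq:first} and \eqref{eq:second}. The last assertion follows from \eqref{eq:first}, since $\mu$ is arbitrary.
\end{proof}

\subsection{A Bochner formula}
\begin{proposition}\label{pro:bochner}
For every section $u$ of $\mc G$, we have $\ms Q(u^*)=\ms Q(u)$.
\end{proposition}

\begin{proof}
We integrate by parts, use \eqref{eq:sd}, and recall that $\ad(\phi^*)$ is the adjoint of $\ad(\phi)$:
\begin{align*}
\int\left(|\nabla_zu|^2-|\nabla_\zb u|^2\right)&=\int\langle\nabla_z\nabla_\zb u-\nabla_\zb\nabla_zu,u\rangle\\
&=\int\big\langle[\phi^*,[\phi,u]]-[\phi,[\phi^*,u]],u\big\rangle\\
&=\int\left(|[\phi,u]|^2-|[\phi^*,u]|^2\right).
\end{align*}
This is the claim, because $|\nabla_\zb u^*|=|\nabla_zu|$ and $|[\phi,u^*]|=|[\phi^*,u]|$.
\end{proof}

\subsection{Proof of Theorem \ref{MainC}}
Assume that the Higgs bundle is $k$-cyclic. Its Hopf differential vanishes, so $J$ is a critical point of $\ms E_\delta$. The second derivative of $\ms E_\delta(J_t)$ is then the value of the Hessian on $[\mu]$.

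Decompose $\xi=\sum_j\xi_j$ with $\xi_j\in\mc G^j$, and let $\eta\defeq\xi_{-1}$. Since $\xi$ is real, $\xi_1=\eta^*$. By Proposition \ref{pro:grading}, the sections $\nabla_\zb\xi_j$ are pairwise orthogonal, and so are the sections $[\phi,\xi_j]$. Since $k\geq3$, the indices $1$ and $-1$ are distinct modulo $k$. Hence, by Proposition \ref{pro:bochner},
\[
\ms Q(\xi)=\sum_j\ms Q(\xi_j)\geq\ms Q(\eta)+\ms Q(\eta^*)=2\,\ms Q(\eta).
\]
As $\phi$ lies in $\mc G^{-1}$, we also have $\langle\mu\phi,\nabla_\zb\xi\rangle=\langle\mu\phi,\nabla_\zb\eta\rangle$. Equation \eqref{eq:second} now yields
\begin{align}
\frac18\left.\frac{\d^2}{\d t^2}\right|_{t=0}\ms E_\delta(J_t)&\geq\ms Q(\eta)-2\Re\int\langle\mu\phi,\nabla_\zb\eta\rangle+\int|\mu\phi|^2\notag\\
&=\int\left(|\nabla_\zb\eta-\mu\phi|^2+|[\phi,\eta]|^2\right).\label{eq:square}
\end{align}
The Hessian is thus nonnegative. If it vanishes on $[\mu]$, then $\nabla_\zb\eta=\mu\phi$. Applying the holomorphic map $\lambda$ of \eqref{eq:lambda}, we get
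\[
\overline\partial\big(\lambda(\eta)\big)=\mu\,\d\zb\otimes\partial_z ,
\]
so that $[\mu]=0$. \qed

\subsection{Relation with plurisubharmonicity}\label{sec:remark}
This paragraph is not used in the sequel. At a critical point, a quarter of the Hessian on $[\mu]$ is the minimum of the right hand side of \eqref{eq:second} over all real sections $\xi$, because harmonic maps minimise energy. For a $k$-cyclic Higgs bundle, that expression is unchanged when $(\xi,\mu)$ is replaced by $(\psi(\xi),\zeta^{-1}\mu)$. So the Hessian is invariant under multiplication by $\zeta$. As $\zeta^2\neq1$, it is a Hermitian form, and hence agrees with the Levi form of $\ms E_\delta$ up to a positive constant.

Theorem \ref{MainC} therefore reflects the plurisubharmonicity of the energy, proved by Toledo \cite{Tol} and shown to be strict for Hitchin representations by Slegers \cite{SlePSH}. The equations $\overline\partial\eta=\mu\Phi$ and $[\Phi,\eta]=0$ that appear in \eqref{eq:square} are those by which To\v si\'c \cite{Tos} describes the kernel of the Levi form.

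\section{From local minima to uniqueness}

We now deduce Theorems \ref{MainA} and \ref{MainB} from Theorem \ref{MainC}.

\subsection{A lemma from Morse theory}
\begin{lemma}\label{lem:morse}
Let $F$ be a smooth, proper, nonnegative function on a connected manifold $M$. If the Hessian of $F$ is positive definite at every critical point, then $F$ has exactly one critical point.
\end{lemma}

\begin{proof}
Choose a Riemannian metric and consider the flow of $-\operatorname{grad}F$. Each forward trajectory stays in a compact sublevel set, so it exists for all time. The integral of $|\operatorname{grad}F|^2$ along it is finite, so it accumulates at a critical point.

Each critical point $c$ is a nondegenerate minimum, and thus has an open neighbourhood all of whose points flow to $c$. It follows that every trajectory converges, and that the set of points flowing to $c$ is open. These nonempty open sets partition $M$, so there is exactly one of them.
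\end{proof}

\subsection{Proof of Theorem \ref{MainA}}\label{sec:final}
We need the following result, which is \cite[Theorem 1.0.3]{Lab08}.

\begin{theorem}{\sc[Properness]}\label{th:proper}
For a Hitchin representation $\delta$ in $\ms{PSL}(n,\mathbb R)$, the function $\ms E_\delta$ is proper on $\mc T$.
\end{theorem}

Let $\ms G_0$ have rank 2. It embeds in $\ms{PSL}(n,\mathbb R)$, with $n=3$, $4$ or $7$, in such a way that its principal $\ms{SL}_2$ acts irreducibly. Hitchin representations therefore remain Hitchin. The corresponding embedding of symmetric spaces is totally geodesic and multiplies the metric by a constant. Thus $\ms E_\delta$ is proper for $\ms G_0$ as well.

After applying an automorphism of $\ms G_0$, which acts isometrically on $\ms S(\ms G_0)$, we may assume that $\delta$ lies in $\mc H$. Let $J$ be a critical point of $\ms E_\delta$. By Proposition \ref{pro:variation}, $q_1=0$. Since the rank is 2, the only other differential is $q_2$, of degree
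\[
d_2=\tfrac12(\dim\ms G_0-2)=d\in\{3,4,6\}.
\]
The Higgs bundle of $(J,\delta)$ is therefore $d$-cyclic. By Theorem \ref{MainC}, the Hessian of $\ms E_\delta$ at $J$ is positive definite. Lemma \ref{lem:morse} now shows that $\ms E_\delta$ has exactly one critical point in $\mc T$.

If $J$ represents this point, then $f_{J,\delta}$ is a minimal mapping. It is an immersion, since it is weakly conformal and $\phi$ never vanishes by \eqref{eq:lambda}. Any other minimal mapping has the form $f_{J',\delta}$ with $J'$ critical. Then $J'$ is the pullback of $J$ by a diffeomorphism isotopic to the identity. By uniqueness of harmonic maps, the two mappings differ by this diffeomorphism. \qed

\subsection{The monodromy map and the proof of Theorem \ref{MainB}}
For the moment, let the rank be arbitrary. Let $\mc V$ be the holomorphic vector bundle over $\mc T$ with fibre $\bigoplus_iH^0(\Sigma,\mc K^{d_i})$. For $k\geq3$, let $\mc V_k$ be the subbundle of those $\rm q$ that are $k$-cyclic. Define
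\[
\Theta:\mc T\times\mc H\to\mc V,\qquad\Theta(J,\delta)\defeq\big(J,p_1(\Phi),\ldots,p_\ell(\Phi)\big),
\]
where $\Phi$ is the Higgs field of $(J,\delta)$.

By Theorem \ref{th:harm}, the differentials $p_i(\Phi)$ are analytic on the product of the Teichm\"uller curve with $\mc H$. Their coordinates in a local holomorphic frame of $\mc V$ can be computed by evaluation at finitely many points, so $\Theta$ is analytic. By Theorem \ref{th:Hitchin}, $\Theta$ restricts to a diffeomorphism over each point of $\mc T$. Hence it is an analytic diffeomorphism. It is also equivariant under the mapping class group, since an orientation preserving diffeomorphism of $\Sigma$ pulls back $J$, $\delta$ and the harmonic map together.

The {\em monodromy map} $\Psi:\mc V_k\to\mc H$ is the restriction of $\Theta^{-1}$ followed by the projection on $\mc H$. It is analytic and equivariant. We recover the following result of \cite{Lab17} (for cyclic bundles in the sense of that article) and \cite{CTW} (in general).

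\begin{corollary}\label{cor:immersion}
In any rank and for any $k\geq3$, the map $\Psi:\mc V_k\to\mc H$ is an immersion.
\end{corollary}

\begin{proof}
Let $(J_s,\delta_s)$ be a curve in $\Theta^{-1}(\mc V_k)$ with $\dot\delta_0=0$. For every $s$, the differential of $\ms E_{\delta_s}$ vanishes at $J_s$. Differentiating at $s=0$ shows that $\dot J_0$ lies in the kernel of the Hessian of $\ms E_{\delta_0}$. By Theorem \ref{MainC}, $\dot J_0=0$.
\end{proof}

Now let the rank be 2. Then $\mc V_d=\{q_1=0\}$ is the bundle of Theorem \ref{MainB}, and $\Theta^{-1}(\mc V_d)$ is the set of pairs $(J,\delta)$ such that $J$ is a critical point of $\ms E_\delta$. By Paragraph \ref{sec:final}, each $\delta$ belongs to exactly one such pair, so $\Psi:\mc V_d\to\mc H$ is a bijection. It is an immersion by Corollary \ref{cor:immersion}. Since the space of holomorphic quadratic differentials has the same dimension as $\mc T$, we have
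\[
\dim\mc V_d=\dim\mc V-\dim\mc T=\dim\mc H .
\]
By the analytic inverse function theorem, $\Psi$ is an analytic diffeomorphism. This proves Theorem \ref{MainB}. \qed

\end{document}
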